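\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pass}{pass}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lb}{\bar\ell}

\title{Polylogarithmic Error Bounds for Matrix Factorizations\\ with Stochastic Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic rounding (SR) is usually credited with replacing the dimensional
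constant of an error bound by its square root. We show that for dense matrix
algorithms it removes every power of the dimension from the spectral-norm error.
When inner products are summed pairwise, the usual algorithms for matrix
multiplication, triangular systems, and LU and Cholesky factorization have
normwise errors in $O(u\log n)$ with high probability. For the product and for
Cholesky factorization, the same programs can lose $\Omega(nu)$ under
round-to-nearest. We then obtain polylogarithmic backward error bounds, in
$O(n^3)$ operations up to a root-finding term, for QR factorization, Hessenberg
reduction, the symmetric eigendecomposition and the singular value decomposition.
The bounds hold to all orders in $u$, for arbitrary data. In particular, a
symmetric matrix of norm at most one can be diagonalized with backward error
$\varepsilon$ using $\log_2(1/\varepsilon)+O(\log\log(n/\varepsilon))$ bits of
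precision, whereas deterministic rounding needs
$\log_2(1/\varepsilon)+\frac12\log_2 n-O(1)$ bits.
\end{abstract}

\section{Introduction}

Under stochastic rounding (SR), each rounding error has mean zero given the
previous ones. For sums and inner products of length $n$, this turns the
worst-case bound $nu$ into a probabilistic bound of order $\sqrt n\,u$, where $u$
is the unit roundoff~\cite{chm,variance-new,hi}. See~\cite{survey} for a recent
survey. The motivation is low precision: one wants to know how few bits are
enough for a large computation.

Most algorithms multiply or divide quantities that share rounding errors, so
that their errors are non-linear and biased. El Arar, Sohier, de Oliveira Castro
and Petit~\cite{source} analyzed two such algorithms, the textbook and two-pass
formulas for the sample variance. With pairwise summation they obtained bounds in
$\sqrt{\log n}\,u$, and they suggested that other algorithms could be treated as
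well. Their later framework~\cite{sumproduct} covers computations with
multi-linear errors. The two variance formulas are small matrix factorizations:
the first is the last Cholesky pivot of the Gram matrix of $[\mathbf 1,x]$, and
the second is Gram--Schmidt applied to $[\mathbf 1,x]$. We ask whether
logarithmic error growth survives when there are $n$ columns instead of two.

To our knowledge, all available bounds for these factorizations, on arbitrary
data, contain a power of the dimension in the spectral norm. The probabilistic
bounds of~\cite{chm,hm} are entrywise, and converting them to the spectral norm
can cost a factor $n$, whatever the order of summation. The sharper bounds
of~\cite{hm2} assume random data. Connolly and Higham~\cite{ch} used matrix
concentration to reduce the bound $mnu$ for Householder QR to $\sqrt{mn}\,u$,
under an additional hypothesis. The work closest to ours is that of
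Tropp~\cite{tropp-icm}. He bounds the error of rounding one fixed matrix with
only a logarithmic loss, and he applies the matrix Freedman inequality to a
stylized Cholesky factorization, where the bound grows like the square root of
the dimension. For the symmetric eigenproblem, Shah~\cite{shah} proved that
$\log_2(1/\varepsilon)+O(\log n+\log\log(1/\varepsilon))$ bits suffice for a
backward error $\varepsilon$, in nearly matrix multiplication time. He also
proved that $\log_2(1/\varepsilon)+\frac12\log_2 n-O(1)$ bits are necessary when
the input is rounded deterministically. Drineas and Ipsen~\cite{di} have called
for a complexity theory of algorithms run under SR.

In this paper we show that SR and pairwise summation together leave only
logarithmic factors. After the definitions of Section~\ref{sec:def}, we prove in
Section~\ref{sec:pair} our main tool. It bounds the spectral norm of the matrix
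of errors of many pairwise sums, whose terms may depend in any way on earlier
rounding errors. The bound is expressed with the \emph{computed} matrices, so the
bias of a non-linear algorithm never has to be estimated.

In Section~\ref{sec:tri} we treat substitution and the LU and Cholesky
factorizations. For instance, the computed Cholesky factor satisfies
\[
 \norm{A-R^TR}_2=O(u\log n)\,\norm{A}_2
\]
with high probability, and the factorization runs to completion as soon as
$\kappa_2(A)\,u\log n$ is small.

In Section~\ref{sec:qr} we prove polylogarithmic bounds for Gram--Schmidt with
reorthogonalization. A randomized treatment of breakdown makes them valid with no
assumption on the rank or the conditioning. In Section~\ref{sec:eig} we obtain
the Hessenberg, symmetric eigenvalue and singular value decompositions.
Theorem~\ref{thm:eig} shows that a symmetric matrix with $\norm A_2\le1$ is
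diagonalized with backward error $\varepsilon$ and failure probability $\lambda$
in precision
\[
 p=\log_2(1/\varepsilon)+6\log_2\log_2\frac{2n}{\varepsilon\lambda}+O(1),
\]
with $O(n^3+n^2\log(1/\varepsilon\lambda))$ expected operations and no simulated
higher precision. The number of bits lost to the dimension is thus exponentially
smaller than deterministic rounding allows. Section~\ref{sec:compare} compares
the bounds and gives lower bounds for both rounding modes.

\section{Notations and definitions}\label{sec:def}

\subsection{Notations}
Matrices are real, and $0<\lambda<1$ is a failure probability. We denote by
\begin{itemize}
\item $\norm\cdot$ the Euclidean and spectral norms, and $\abs M$ the entrywise
absolute value;
\item $\T(M)$ the strictly upper triangular part of a possibly rectangular
matrix $M$;
\item $N\ge2$ the largest matrix dimension in the computation, and
\[
 h=\lceil\log_2N\rceil,\qquad \ell=\log_2(2N/\lambda),\qquad
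 \lb=\ell+\log_2(1/u).
\]
\end{itemize}
Thus $h\le\ell$ and $\ell\ge2$. All constants in $O(\cdot)$ are absolute, and
$M=M'+O(\eta)$ means $\norm{M-M'}=O(\eta)$. The letter $c$ denotes a sufficiently
small positive absolute constant. In all upper bounds we assume
\begin{equation}\label{eq:standing}
 u\ell^2\le c .
\end{equation}
We never assume there that $nu$ or $nu^2$ is small.

A dyadic interval of level $l$ is a set $\{(i-1)2^l+1,\dots,i2^l\}$ contained in
$\{1,\dots,2^h\}$. The following lemma is classical~\cite{kp}.

\begin{lemma}\label{lem:trunc}
Let $M^{[k]}=(m_{ij})_{i\le k<j}$. Then
$\norm{\T(M)}\le h\max_k\norm{M^{[k]}}\le h\norm M$.
\end{lemma}

\begin{proof}
Group the pairs $i<j$ by the level of the smallest dyadic interval containing
both. This splits $\T(M)$ into $h$ matrices. Each consists of blocks with
disjoint rows and disjoint columns, and each block is a submatrix of some
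$M^{[k]}$.
\end{proof}

\subsection{Floating-point background}
Let $\F$ be the set of binary floating-point numbers with $p$-bit significands,
and let $u=2^{1-p}$. As in~\cite{source}, underflow and overflow are ignored. The
exact result $x$ of an operation $+,-,\times,/,\sqrt{\ }$, or of the conversion
of an input or an integer, is replaced by
\[
 \fl(x)=x(1+\delta),\qquad \abs\delta\le u,
\]
with $\delta=0$ if $x\in\F$. Comparisons and computations on indices are exact.

\emph{All inner products are summed pairwise.} The term of index $k$ is placed at
the $k$th leaf of the tree of dyadic intervals, and absent terms are zero. This
does not change the number of operations. We write $\fl(XY)$ for a product
computed in this way, and $\nu(x)=\fl(\sqrt{\fl(x^Tx)})$. A pairwise sum of
terms $\pi_k$ always has an error $O(u\ell)\sum_k\abs{\pi_k}$, so
$\nu(x)=(1+O(u\ell))\norm x$. We do not put hats on computed factors.

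\subsection{Stochastic rounding}
If $a<x<b$, where $a,b$ are consecutive elements of $\F$, SR returns $b$ with
probability $(x-a)/(b-a)$ and $a$ otherwise, using fresh randomness. Hence every
$\delta$ has mean zero conditionally on the whole past of the
computation~\cite{chm}. The distribution of the result does not depend on the
scheduling of the operations, so we may suppose that pairwise sums are evaluated
one after the other.

\begin{lemma}[Matrix Freedman inequality {\cite[Cor.~1.3]{tropp}}]
\label{lem:freedman}
Let $X_1,X_2,\dots$ be martingale differences of size $N\times N$ with
$\norm{X_t}\le R$. Let $\E_{t-1}$ denote expectation given the past, and suppose
that $\sum_t\E_{t-1}X_tX_t^T$ and $\sum_t\E_{t-1}X_t^TX_t$ have norm at most $v$
almost surely. Then
\[
 \mathbb P\Big(\max_t\norm{X_1+\dots+X_t}\ge r\Big)
 \le2N\exp\Big(-\frac{r^2/2}{v+Rr/3}\Big).
\]
\end{lemma}

We call an event \emph{likely} if it fails with probability at most
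$2^{-20\ell}$. Each proof below uses at most $2^{13}N\ell^2\le2^{15\ell}$ likely
events. They therefore hold together except with probability
$2^{-5\ell}\le\lambda/\ell$.

\section{Pairwise summation}\label{sec:pair}

\subsection{One sum}
Consider real terms $\pi_1,\dots,\pi_{2^h}$ that are rounded and then summed
pairwise. For a dyadic interval $K$, let $s_K=\sum_{k\in K}\pi_k$. Let $t_K$ be
the value at node $K$ before rounding, and $t_K(1+\delta_K)$ the rounded value.
The error $e$ of the sum satisfies
\begin{equation}\label{eq:tree}
 e=\sum_K\delta_Kt_K,\qquad t_K-s_K=\sum_{J\subsetneq K}\delta_Jt_J .
\end{equation}
Following Hallman and Ipsen~\cite{hi}, we measure it with the exact partial sums.
Put
\[
 \mathcal A=\sum_k\abs{\pi_k},\qquad \mathcal S=\sum_Ks_K^2 .
\]

\begin{lemma}\label{lem:one}
Write $e=\sum_K\delta_Ks_K+\rho$. Conditionally on everything that precedes the
sum,
\[
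 \E e=\E\rho=0,\qquad \abs\rho\le u\mathcal A,\qquad
 \E\rho^2\le u^2\mathcal S,\qquad \E e^2\le2u^2\mathcal S .
\]
\end{lemma}

\begin{proof}
We have $\rho=\sum_K\delta_K(t_K-s_K)$. This sum and those in~\eqref{eq:tree} are
sums of martingale differences, so they have mean zero and orthogonal terms. At a
leaf $t_K=s_K$. At each of the $h$ other levels,
$\abs{t_K-s_K}\le((1+u)^h-1)\sum_{k\in K}\abs{\pi_k}$. Hence
$\abs\rho\le2h^2u^2\mathcal A\le u\mathcal A$ by~\eqref{eq:standing}.

Let $\mathcal D=\sum_K\E(t_K-s_K)^2$, so that
$\sum_K\E t_K^2=\mathcal S+\mathcal D$. A node has at most $h$ ancestors, so
\eqref{eq:tree} gives $\mathcal D\le hu^2(\mathcal S+\mathcal D)$, and
$\mathcal D\le\mathcal S$. Finally $\E\rho^2\le u^2\mathcal D$ and
$\E e^2\le u^2(\mathcal S+\mathcal D)$.
\end{proof}

\subsection{A matrix of sums}

\begin{definition}
In an arbitrary algorithm, a \emph{family} is a sequence of pairwise sums with
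distinct labels $(i,j)\in\{1,\dots,N\}^2$. Whether a sum belongs to the family,
its label and its terms must be determined before its evaluation starts. They may
depend in any way on the past. We denote by $E^{(t)}$ the matrix that holds the
errors of the first $t$ sums at their labels and is zero elsewhere.
\end{definition}

A single rounding counts as a sum with one non-zero term.

\begin{theorem}\label{thm:main}
There is a number $\mu=O(u\ell)$ such that, for any family, the following event
is likely. For every $t$ and all matrices $X,Y$:
\begin{itemize}
\item[(a)] if the first $t$ sums are inner products, the one labelled $(i,j)$
having the terms $\pi_k=x_{ik}y_{kj}$, then $\norm{E^{(t)}}\le\mu\norm X\norm Y$;
\item[(b)] if they are single roundings, the number rounded at $(i,j)$ having
magnitude at most $\abs{x_{ij}}$, then $\norm{E^{(t)}}\le\mu\norm X$.
\end{itemize}
In particular, $X$ and $Y$ may be chosen after the computation has ended.
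\end{theorem}

\begin{proof}
Pad the family with empty sums, so that it has $N^2$ members. Let $\Theta_t$ be
the smallest non-negative number such that the first $t$ sums satisfy
\begin{equation}\label{eq:theta}
 \mathcal A_{ij}\le\Theta_t,\qquad
 \sum_j\mathcal S_{ij}\le(h+1)\Theta_t^2,\qquad
 \sum_i\mathcal S_{ij}\le(h+1)\Theta_t^2
\end{equation}
in every row and column. It is non-decreasing in $t$, and it is known when the
$t$th sum starts.

In case (a), $\mathcal A_{ij}\le\norm X\norm Y$ by the Cauchy--Schwarz
inequality. The intervals $K$ of one level partition the indices, so
\begin{equation}\label{eq:level}
 \sum_K\sum_j\Big(\sum_{k\in K}x_{ik}y_{kj}\Big)^2
 \le\sum_K\norm Y^2\sum_{k\in K}x_{ik}^2\le\norm X^2\norm Y^2 .
\end{equation}
Columns are treated in the same way. There are $h+1$ levels, hence
$\Theta_t\le\norm X\norm Y$. In case (b), $\mathcal S_{ij}\le(h+1)x_{ij}^2$ and
$\Theta_t\le\norm X$. It is thus enough to show that the event
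``$\norm{E^{(t)}}\le\mu\Theta_t$ for all $t$'' is likely.

Fix an index $a\le N^2$, and condition on the past at the start of the $a$th sum.
Suppose that $\Theta_a>0$. Retain the sums of index $t\ge a$ for which
$\Theta_t\le2\Theta_a$; this selection is predictable. By Lemma~\ref{lem:one},
their error matrix is the sum of two matrix martingales. The first has a
difference $\delta_Ks_K\,e_ie_j^T$ for each rounding, and the second has a
difference $\rho\,e_ie_j^T$ for each sum. Here $e_i$ is the $i$th coordinate
vector. In both, the differences have norm at most $2u\Theta_a$. The two
predictable variations are diagonal matrices, and by~\eqref{eq:theta} their
entries are at most $4(h+1)u^2\Theta_a^2$. Apply Lemma~\ref{lem:freedman} with
$r=Cu\ell\Theta_a$ and a large absolute constant $C$, and take a union bound over
$a$. It is likely that
\begin{equation}\label{eq:epoch}
 \norm{E^{(t)}-E^{(a-1)}}\le2Cu\ell\,\Theta_a
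 \quad\text{whenever } a\le t \text{ and } 0<\Theta_t\le2\Theta_a .
\end{equation}

No error occurs while $\Theta_t=0$. Let $a_1$ be the first index with
$\Theta_{a_1}>0$, and $a_{i+1}$ the first with $\Theta_{a_{i+1}}>2\Theta_{a_i}$.
Since $\sum_{a_i\le t}\Theta_{a_i}\le2\Theta_t$, adding the
bounds~\eqref{eq:epoch} for $a=a_1,a_2,\dots$ proves the claim with
$\mu=4Cu\ell$.
\end{proof}

\begin{corollary}\label{cor:mm}
For floating-point matrices $X,Y$, with probability at least $1-\lambda$,
\[
 \norm{\fl(XY)-XY}=O(u\ell)\norm X\norm Y .
\]
\end{corollary}

\begin{remark}
Inequality~\eqref{eq:level} keeps the cancellation inside the partial sums. An
individual inner product need not have any, but a bound on $\norm Y$ forces it on
average along each row. Entrywise bounds discard this information. For a fixed
matrix, part (b) is essentially the bound of~\cite[Sec.~3.2]{tropp-icm}.
\end{remark}

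\section{Triangular factorizations}\label{sec:tri}

We use the classical inner-product forms of the algorithms~\cite{higham}. In each
of them the inner products, the subtractions and the divisions form three
families, whose error matrices we denote by $E_1,E_2,E_3$. To apply
Theorem~\ref{thm:main}(b), we use $\abs x\le2\abs{\fl(x)}$. Removing the diagonal
of a matrix at most doubles its norm.

\subsection{Substitution and LU factorization}
For a non-singular lower triangular $T$, substitution solves $TX=B$ by
\[
 c_{ij}=\fl\Big(b_{ij}-\fl\sum_{k<i}t_{ik}x_{kj}\Big),\qquad
 x_{ij}=\fl(c_{ij}/t_{ii}).
\]
The upper triangular case is symmetric. With the rows of $A$ numbered in their
final pivot order, Doolittle's algorithm computes
\[
 c_{ij}=\fl\Big(a_{ij}-\fl\sum_{k<\min(i,j)}l_{ik}u_{kj}\Big),\qquad
 u_{ij}=c_{ij}\ \ (i\le j),\qquad l_{ij}=\fl(c_{ij}/u_{jj})\ \ (i>j).
\]

\begin{theorem}\label{thm:lu}
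Each of the following holds with probability at least $1-\lambda$.
\begin{itemize}
\item Substitution gives $\norm{TX-B}=O(u\ell)\norm T\norm X$.
\item If LU factorization, with or without partial pivoting, meets no zero pivot,
then $\norm{PA-LU}=O(u\ell)\norm L\norm U$, where $P$ is the row permutation.
\end{itemize}
\end{theorem}

\begin{proof}
Write $T=D+T_0$, where $D$ is the diagonal of $T$, and let $C=(c_{ij})$. Then
$C=B-T_0X-E_1+E_2$ and $X=D^{-1}C+E_3$, so
\[
 TX-B=-E_1+E_2+DE_3 .
\]
Theorem~\ref{thm:main} gives $\norm{E_1}\le\mu\norm{T_0}\norm X$,
$\norm{E_2}\le4\mu\norm{DX}$ and $\norm{E_3}\le2\mu\norm X$.

For the second item, write $L=I+L_0$ and $U=D+U_0$, where $D$ is the diagonal of
$U$. Label each operation by its column and its \emph{original} row. These labels
are known in advance, and the final permutation does not change the norms. In
pivot order, $C=PA-L_0U_0-E_1+E_2$ and $U+L_0D=C+E_3D$. Since
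$LU=L_0U_0+U+L_0D$,
\[
 LU-PA=-E_1+E_2+E_3D .
\]
Now $\norm{E_1}\le\mu\norm{L_0}\norm{U_0}$, $\norm{E_2}\le4\mu\norm{U+L_0D}$,
$\norm{E_3}\le2\mu\norm{L_0}$, and $\norm L\ge1$.
\end{proof}

\subsection{Cholesky factorization}
Column by column, for $i\le j$, the algorithm computes
\[
 c_{ij}=\fl\Big(a_{ij}-\fl\sum_{k<i}r_{ki}r_{kj}\Big),\qquad
 r_{ij}=\fl(c_{ij}/r_{ii})\ \ (i<j),\qquad r_{jj}=\fl(\sqrt{c_{jj}}),
\]
and it breaks down if $c_{jj}\le0$.

\begin{theorem}\label{thm:chol}
Let $A\in\F^{n\times n}$ be symmetric positive definite. With probability at
least $1-\lambda$:
\begin{itemize}
\item if there is no breakdown, then $\norm{A-R^TR}=O(u\ell)\norm A$;
\item if $\norm A\norm{A^{-1}}\,u\ell\le c$, then there is no breakdown.
\end{itemize}
\end{theorem}

\begin{proof}
Write $R=D+R_0$, where $D$ is the diagonal of $R$. As above, the upper triangle
of $R^TR-A$, diagonal included, equals $-E_1+E_2+DE_3+E_4$. Here $E_4$ is
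diagonal, with entries $r_{jj}^2-c_{jj}=O(u)r_{jj}^2$. Moreover
$\norm{E_1}\le\mu\norm{R_0}^2$, $\norm{E_2}\le4\mu\norm{DR}$ and
$\norm{E_3}\le2\mu\norm R$. By symmetry $\norm{R^TR-A}=O(u\ell)\norm R^2$. This
implies $\norm R^2\le2\norm A$, and the first item follows.
Theorem~\ref{thm:main} holds at all times, so the same bounds hold for every
completed leading block.

Suppose that $j-1$ columns are complete, with factor $R_1$ for the leading block
$A_1$. Let $a$ and $r$ be the parts of the $j$th columns of $A$ and $R$ above the
diagonal. The vector $r$ is computed by substitution. Using three more families
for each $j$, we get $R_1^Tr=a+f$ with $\norm f=O(u\ell)\norm{R_1}\norm r$. Put
$y=-R_1^{-1}r$ and $x=(y^T,1,0,\dots,0)^T$. Then $\norm r^2\le2\norm A\norm x^2$
and
\[
 x^TAx=a_{jj}-\norm r^2+y^T(A_1-R_1^TR_1)y-2y^Tf
 =a_{jj}-\fl(r^Tr)+O(u\ell)\norm A\norm x^2 .
\]
Since $x^TAx\ge\norm x^2/\norm{A^{-1}}$, the hypothesis of the second item gives
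$c_{jj}>0$.
\end{proof}

\begin{remark}
A residual $Tx-b$ can be absorbed in a rank-one perturbation of $T$ of norm
$\norm{Tx-b}/\norm x$. Hence the solution of $Ax=b$ computed by Cholesky
factorization and two substitutions satisfies $(A+\Delta A)x=b$ with
$\norm{\Delta A}=O(u\ell)\norm A$. For LU factorization the bound is
$O(u\ell)\norm L\norm U$.
\end{remark}

\section{Orthogonal factorization}\label{sec:qr}

Orthogonality is harder to control than a residual, because the errors of earlier
columns feed back into later ones. Nearly dependent columns are a second
difficulty. Their small remainders cannot simply be discarded, since $n$ vectors
of norm $\tau$ may form a matrix of norm $\tau\sqrt n$. In this section we assume
$u\ell^5\le c$.

\subsection{The algorithm}
We use classical Gram--Schmidt with one reorthogonalization; see~\cite{dgks,glre}
for this method and its deterministic analysis. Let $a_1,\dots,a_n\in\F^m$, with
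$n\le m$. At step $k$ the matrix $Q_{k-1}=[q_1,\dots,q_{k-1}]$ is available. A
\emph{pass} $(x',s)=\pass(x)$ computes
\[
 s=\fl(Q_{k-1}^Tx),\qquad x'=\fl\big(x-\fl(Q_{k-1}s)\big).
\]
Let $\tau$ be the power of two with $C_1u\ell^4\le\tau<2C_1u\ell^4$, where $C_1$
is an absolute constant chosen below. Step $k$ is as follows.
\begin{enumerate}
\item Set $b_k=a_k$, $z_k=0$ and $(w_k,s_k)=\pass(a_k)$.
\item If $\nu(w_k)<\tau$, obtain $z_k$ from the sampler below, and reset
$b_k=\fl(a_k+16\tau z_k)$ and $(w_k,s_k)=\pass(b_k)$.
\item Set $(v_k,s_k')=\pass(w_k)$, $r_{kk}=\nu(v_k)$, $q_k=\fl(v_k/r_{kk})$ and
$(r_{ik})_{i<k}=\fl(s_k+s_k')$.
\end{enumerate}

\noindent\textbf{The sampler.}
Let $d=m-k+1$ and $t=\lceil\log_2(m/d)\rceil+6$, and let $\sigma$ be the power of
two with $1\le\sigma^2d<4$. An \emph{attempt} draws $x_0$ uniformly from
$\{-\sigma,\sigma\}^m$ and applies $t+1$ successive passes, with outputs
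$x_1,\dots,x_{t+1}$. If $\nu(x_t)\le10$ and $\nu(x_{t+1})\ge1/3$, the sampler
returns $z_k=x_t$. Otherwise it makes a new attempt. The algorithm stops with a
failure after $\lceil140\ell\rceil$ unsuccessful attempts in one step, or if
$r_{kk}=0$.

\subsection{Errors of the passes}
In this subsection and the next, $Q=Q_{k-1}$, $F=F_{k-1}=Q^TQ-I$, and $\Pi$ is
the orthogonal projector on the orthogonal complement of the range of $Q$. We
suppose that $\norm F\le1/4$. Then $M=I-QQ^T$ satisfies
\begin{equation}\label{eq:M}
 M\Pi=\Pi M=\Pi,\qquad \norm{M-\Pi}=\norm F,\qquad \norm M\le1 .
\end{equation}

Consider a collection of passes, at most one for each step, where the membership
of a pass is decided before it starts. Let $X$, $X'$ and $S$ have as columns the
vectors $x$, $x'$ and $s$ of steps $1,\dots,k$. A step without such a pass gives
zero columns. The columns of $S$ are padded with zeros, so that $S=\T(S)$.

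\begin{lemma}\label{lem:pass}
On three likely events, for every $k$ with $\norm{F_{k-1}}\le1/4$,
\begin{gather}
 S=\T(Q^TX)+E_1,\qquad X'=X-QS+E_2,\label{eq:pass}\\
 \T(Q^TX')=-E_1-\T(FS)+\T(Q^TE_2),\label{eq:feedback}
\end{gather}
where $\norm{E_1}=O(u\ell)\norm X$ and $\norm{E_2}=O(u\ell)(\norm X+\norm S)$.
If the collection consists of one pass, made at step $k$, then
\begin{equation}\label{eq:single}
 \norm{x'-\Pi x}\le\big(\norm F+O(u\ell)\big)\norm x .
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:main}(a) to the computed entries of $Q^TX$ and of $QS$,
and Theorem~\ref{thm:main}(b) to the subtractions. This gives~\eqref{eq:pass}.
Equation~\eqref{eq:feedback} follows because $\T(Q^TQS)=S+\T(FS)$. For a single
pass, \eqref{eq:pass} gives $x'=Mx+O(u\ell\norm x)$, and we conclude
by~\eqref{eq:M}.
\end{proof}

\subsection{Analysis of the sampler}
When $d$ is small, $\Pi x_0$ may be much shorter than the rounding error of the
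first pass. The sampler works nevertheless, because this error is spread over all
directions.

\begin{lemma}\label{lem:sampler}
Conditionally on any past with $\norm{F_{k-1}}\le1/4$, an attempt succeeds with
probability at least $1/10$. Moreover, let $Z^\circ$ have as columns the vectors
$z_k$ returned at steps with $\norm{F_{k-1}}\le1/4$, and zero columns otherwise.
It is likely that $\norm{Z^\circ}=O(\sqrt\ell)$.
\end{lemma}

\begin{proof}
Expectations are conditional on the past at the start of the attempt. Let $G$ be
a fixed matrix and $x$ a random vector with $\E xx^T\preceq\beta I$. The entries
$f_i$ of $\fl(Gx)-Gx$ have mean zero given their past, so they are uncorrelated.
By Lemma~\ref{lem:one},
$\E f_i^2\le2u^2\sum_K\E\big(\sum_{j\in K}g_{ij}x_j\big)^2$. Summing level by
level gives
\[
 \E f_i^2\le2(h+1)u^2\norm G^2\beta,\qquad
 \sum_i\E f_i^2\le2(h+1)u^2\norm G^2\,\E\norm x^2 .
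\]
Apply this with $G=Q^T$ and then with $G=Q$. The subtraction that ends a pass has
uncorrelated errors too, each at most $u$ times the number rounded. Therefore
$x_{j+1}=Mx_j+g_j$, where $g_j$ has mean zero given the past, and
\[
 \E x_jx_j^T\preceq\beta I\ \Longrightarrow\
 \E g_jg_j^T\preceq O(u^2\ell)\beta I,
 \qquad \E\norm{g_j}^2=O(u^2\ell)\,\E\norm{x_j}^2 .
\]
We have $\E x_0x_0^T=\sigma^2I$, $\norm M\le1$ and $t+1\le5\ell$. Hence
\begin{equation}\label{eq:cov}
 \E x_jx_j^T\preceq(1+O(u^2\ell))^j\sigma^2I\preceq2\sigma^2I
 \qquad(j\le t+1).
\end{equation}
The projector $\Pi$ has rank $d$, and $\sigma^2d<4$. It follows that
$\E\norm{\Pi x_j}^2\le8$ and
\[
 \E\norm{\Pi x_j-\Pi x_0}^2=\sum_{i<j}\E\norm{\Pi g_i}^2=O(u^2\ell^2).
\]
By~\eqref{eq:M}, the numbers $y_j=\E\norm{(I-\Pi)x_j}^2$ satisfy $y_0\le4m/d$ and
\[
 y_{j+1}\le y_j/16+O(u^2\ell)(y_j+8)\le y_j/8+O(u^2\ell).
\]
For $j=t$ and $j=t+1$ we obtain
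$\E\norm{x_j-\Pi x_0}^2\le4\cdot8^{-6}+O(u^2\ell^2)\le10^{-4}$. By Markov's
inequality, both $x_t$ and $x_{t+1}$ are within $1/10$ of $\Pi x_0$, except with
probability $2/100$.

The variable $\norm{\Pi x_0}^2/\sigma^2$ has mean $d$ and variance
$2\sum_{i\ne j}\Pi_{ij}^2\le2d$. By Cantelli's inequality it exceeds $d/4$ with
probability at least $9/41$, and then $\norm{\Pi x_0}\ge1/2$. Also
$\mathbb P(\norm{\Pi x_0}>9)\le4/81$. An attempt therefore succeeds with
probability at least $9/41-4/81-2/100>1/10$.

The expected number of attempts is at most $10$. Bounding $z_kz_k^T$ by the sum
of $x_tx_t^T$ over all attempts made, and using~\eqref{eq:cov}, we get
$\E z_kz_k^T\preceq(80/d)I$ conditionally on the start of step $k$. In addition
$\norm{z_k}\le11$ and $\sum_k1/(m-k+1)\le\ell$. So the conditional means of the
terms of $Z^\circ Z^{\circ T}=\sum_kz_kz_k^T$ add up to a matrix of norm
$O(\ell)$. Lemma~\ref{lem:freedman}, with $R=121$ and $v=O(\ell)$, bounds the
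centered sum by $O(\ell)$ on a likely event.
\end{proof}

\subsection{Backward error and orthogonality}
Let $A_k=[a_1,\dots,a_k]$, and let $R_k$ be the computed $k\times k$ triangular
factor.

\begin{theorem}\label{thm:qr}
Assume $u\ell^5\le c$. Each column $a_k$ may depend on the computation before
step $k$. With probability at least $1-\lambda$, for every $k$ with
$\norm{A_k}\le3$, the first $k$ steps are completed and
\[
 \norm{Q_k^TQ_k-I}=O(u\ell^2),\qquad \norm{A_k-Q_kR_k}=O(u\ell^5).
\]
The second bound is $O(u\ell^2)$ if the sampler has not been called. If
$\norm{A_n}\le3$, the expected number of operations is $O(mn^2)$.
\end{theorem}

\begin{proof}
Let $\omega_j$ be the power of two with $\omega_j\le\norm{w_j}<2\omega_j$, or $1$
if $w_j=0$. It is known before line~3, and scaling by it commutes with rounding.
We can thus regard the pass of line~3 as applied to $w_j/\omega_j$. We work on
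the following likely events:
\begin{itemize}
\item those of Lemma~\ref{lem:pass} for the passes of line~1, for those of
line~2, and for the scaled passes of line~3;
\item those of Lemma~\ref{lem:pass} for each single pass, including the passes of
the sampler;
\item the bound on $Z^\circ$ and, for each $k$, the event that the sampler does
not fail at step $k$ with $\norm{F_{k-1}}\le1/4$. The latter is likely since
$0.9^{140\ell}\le2^{-20\ell}$.
\end{itemize}
The rest of the error analysis is deterministic. Let $B,Z,W,V,S,S'$ collect the
corresponding vectors of steps $1,\dots,k$, and let
$\Omega=\diag(\omega_j)$ and $D=\diag(r_{jj})$. A bar denotes multiplication by
$\Omega^{-1}$ on the right. We prove by induction that step $k$ is completed and
\begin{equation}\label{eq:ind}
 \norm{F_k}\le\phi:=C_0u\ell^2,\qquad \norm{\bar W}\le5 .
\end{equation}
We will choose $C_0\ge1$ first, then $C_1$ large, and then $c$ small. Until the
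induction ends, the constants in $O(\cdot)$ do not depend on $C_0$ or $C_1$.
Assume~\eqref{eq:ind} for $k-1$ and $\norm{A_k}\le3$, and write $Q=Q_{k-1}$.

\emph{The columns of $W$ are not too short.}
The sampler does not fail, and $\norm Z=O(\sqrt\ell)$. By
Theorem~\ref{thm:main}(b),
\begin{equation}\label{eq:B}
 \norm{B-A_k}=O(\tau\sqrt\ell),\qquad\text{so}\qquad \norm B\le4 .
\end{equation}
Fix $j\le k$, and let $\Pi$ be the projector of step $j$. By~\eqref{eq:single},
the passes of lines~1 and~2 return $\Pi a_j$ and $\Pi b_j$ up to
$4(\phi+O(u\ell))\le\tau/4$. In particular $\norm{w_j}\le5$. If the sampler is
not called, then $\norm{w_j}\ge\tau/2$. If it is called, then
$\norm{\Pi a_j}\le2\tau$, while the acceptance test and~\eqref{eq:single} give
$\norm{\Pi z_j}\ge1/4$. In that case $\norm{\Pi b_j}\ge4\tau-2\tau-4u$ and
$\norm{w_j}\ge\tau$. Thus $\tau/2\le\omega_j\le4$. The last column of $\bar W$
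has norm less than $2$, so $\norm{\bar W}\le7$ and $\norm W\le28$.

\emph{First passes.}
The collections of lines~1 and~2 have input matrices of norm at most $4$. By
\eqref{eq:pass} and Lemma~\ref{lem:trunc}, their coefficient matrices have norm
$O(\ell)$. Each column of $W$ and $S$ comes from one of the two collections, and
selecting columns does not increase a norm. Hence \eqref{eq:pass}
and~\eqref{eq:feedback} hold for $(X,X')=(B,W)$, with $E_1=O(u\ell)$ and
$E_2=O(u\ell^2)$. Then $\norm S\le2\norm{QS}=2\norm{B-W+E_2}=O(1)$, and
\eqref{eq:feedback} gives $\T(Q^TW)=O(C_0u\ell^3)$. Dividing by $\omega_j\ge\tau/2$,
\[
 \T(Q^T\bar W)=O\big(C_0/(C_1\ell)\big).
\]

\emph{Second passes.}
Put $g=C_0/(C_1\ell)+u\ell$. Lemma~\ref{lem:pass} for the scaled passes gives
\[
 \bar S'=O(g),\qquad \bar V=\bar W-Q\bar S'+E_2',\qquad E_2'=O(u\ell),\qquad
 \T(Q^T\bar V)=O(u\ell^2+\ell g\phi).
\]
So $\norm{\bar V-\bar W}\le1/10$, and the diagonal entries of $\bar D$ lie in
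$[1/2,3]$. In particular step $k$ is completed. By Theorem~\ref{thm:main}(b),
$Q_k=\bar V\bar D^{-1}+E_3$ with $E_3=O(u\ell)$. The entries of $F_k$ above the
diagonal are those of
\[
 \T(Q^TQ_k)=\T(Q^T\bar V)\bar D^{-1}+\T(Q^TE_3),
\]
and its diagonal entries are $O(u\ell)$. Thus, for an absolute constant $C_2\ge1$,
\[
 \norm{F_k}\le C_2u\ell^2+C_2\big(C_0/C_1+u\ell^2\big)\phi .
\]
This is at most $\phi$ if $C_0=2C_2$, $C_1$ is large and $c$ is small. Finally
$\norm{\bar W}\le1/10+3\norm{Q_k-E_3}\le5$, which proves~\eqref{eq:ind}.

\emph{Residual.}
Let $E_4$ be the error made in rounding $S+S'$. It is $O(u\ell)$ by
Theorem~\ref{thm:main}(b). Since $Q_kR_k=Q(S+S'+E_4)+Q_kD$ and $Q_kD=V+E_3D$,
\[
 Q_kR_k-B=E_2+E_2'\Omega+E_3D+QE_4=O(u\ell^2).
\]
Together with~\eqref{eq:B}, this gives both residual bounds.

\emph{Cost.}
A pass costs $O(mn)$ operations. The likely events all hold except with
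probability $1/\ell$, so the expected number of attempts at a step is at most
$10+\lceil140\ell\rceil/\ell$. The expected number of passes is then $O(n)$,
because
\[
 \sum_{k=1}^n\log_2\frac m{m-k+1}\le\log_2\frac{n^n}{n!}=O(n). \qedhere
\]
\end{proof}

\section{Eigenvalue and singular value decompositions}\label{sec:eig}

In this section $A$ is a real $n\times n$ matrix, not necessarily representable,
with $\norm A\le1$. For another matrix, one scales by a known upper bound on its
norm, and the errors are relative to that bound. We first round $A$ to
$\widehat A$ with SR. If $A$ is symmetric, we round its upper triangle and
reflect it. By Theorem~\ref{thm:main}(b), it is likely that
$\widehat A=A+O(u\ell)$.

\subsection{Hessenberg and tridiagonal reduction}
We run the Arnoldi process with the algorithm of Section~\ref{sec:qr}. That is,
$a_1=e_1$ and $a_{k+1}=y_k$, where $y_k=\fl(\widehat Aq_k)$. Let $Q=Q_n$. Let $H$
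consist of the last $n-1$ columns of $R_n$, followed by $\fl(Q^Ty_n)$. It is upper
Hessenberg, with positive subdiagonal. Let $T$ be the symmetric tridiagonal matrix
with the same diagonal and subdiagonal as $H$.

\begin{theorem}\label{thm:hess}
Assume $u\ell^5\le c$. The expected number of operations is $O(n^3)$, and with
probability at least $1-\lambda$,
\[
 \norm{Q^TQ-I}=O(u\ell^2),\qquad \norm{A-QHQ^T}=O(u\ell^5).
\]
If $A$ is symmetric, then also $\norm{A-QTQ^T}=O(u\ell^6)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}(a), it is likely that
$[y_1,\dots,y_k]=AQ_k+O(u\ell\norm{Q_k})$ for all $k$. So the conclusion of
Theorem~\ref{thm:qr} at step $k$ implies $\norm{A_{k+1}}\le3$. By induction, on
the likely events that theorem applies up to $k=n$, and its cost estimate is
unchanged. As $Q$ is square, $QQ^T=I+O(u\ell^2)$, and
$Q\fl(Q^Ty_n)=y_n+O(u\ell^2)$. Therefore $AQ=QH+O(u\ell^5)$. This gives the bound
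for $H$, as well as $H=Q^TAQ+O(u\ell^5)$. If $A$ is symmetric, then
$H-H^T=O(u\ell^5)$. We conclude with $H-T=\T(H-H^T)$ and Lemma~\ref{lem:trunc}.
\end{proof}

\subsection{Rank-one modification}
We diagonalize $T$ by Cuppen's divide-and-conquer method~\cite{cuppen}. As
proposed by Gu and Eisenstat~\cite{ge}, we recompute the updating vector from the
approximate eigenvalues. Their error bounds grow polynomially with the dimension,
so we need a different implementation and analysis. The next lemma is
deterministic.

\begin{lemma}\label{lem:rankone}
Assume $u\lb^3\le c$. Let $D=\diag(d_1,\dots,d_k)$ and $z$ have entries in $\F$,
with $k\le N$, $\norm D\le7$ and $\norm z\le5/2$. In $O(k^2\lb)$ operations one
can compute $\widehat U$ and a diagonal $\Lambda$ such that, for an orthogonal
matrix $U$,
\[
 \widehat U=U+O(u\lb^3),\qquad D+zz^T=U\Lambda U^T+O(u\ell^2).
\]
\end{lemma}

\begin{proof}
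\emph{Preparation.}
After a signed permutation, $d_1\le\dots\le d_k$ and $z_i\ge0$. Let
$\sigma=2^{-h}u$. Replace $z_i$ by $\max(z_i,\sigma)$ and $d_i$ by
$\theta_i=d_i+i\sigma$. This changes $D+zz^T$ by $O(u)$, and now $\norm z\le3$.
The $\theta_i$ are never stored. For $i<j$, the difference
$\theta_j-\theta_i=(d_j-d_i)+(j-i)\sigma$ is a sum of non-negative terms, and it
is computed with relative error $O(u)$. Put $\theta_{k+1}=\theta_k+32$ and
$g_j=\theta_{j+1}-\theta_j\in[\sigma,32]$. Define
\[
 f(x)=1+\sum_{i=1}^k\frac{z_i^2}{\theta_i-x},\qquad
 \Phi(x)=1+\sum_{i=1}^k\frac{z_i^2}{\abs{\theta_i-x}} .
\]

\emph{Roots.}
We represent a point of $(\theta_j,\theta_{j+1})$ as
$x(t)=\theta_j+g_jt/(1+t)$, with $t\in\F$ positive. Its distance to $\theta_i$ is
\[
 (\theta_j-\theta_i)+\frac{g_jt}{1+t}\quad(i\le j),\qquad
 (\theta_i-\theta_{j+1})+\frac{g_j}{1+t}\quad(i>j).
\]
These distances are computed with relative error $O(u)$. Hence $f(x(t))$ is
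computed with error $O(u\ell)\Phi(x(t))$.

Let $t_0=2^{-10}\sigma^3$. At $t=t_0$, the term $i=j$ of $f$ is at most
$-32/\sigma$, and the terms $i>j$ add up to at most $18/\sigma$. So
$f(x(t_0))<0$. Likewise $f(x(1/t_0))>0$ if $j<k$. If $j=k$, then
$f(x(1/t_0))\ge1-9/16>0$. Bisect the set $\F\cap[t_0,1/t_0]$ according to the
computed sign of $f$, first on the exponent and then on the significand. After
$O(\lb)$ evaluations we reach consecutive numbers $t<t'\le(1+u)t$ with
\[
 f(x(t))\le O(u\ell)\Phi(x(t)),\qquad f(x(t'))\ge-O(u\ell)\Phi(x(t')).
\]
From $t$ to $t'$, each distance changes by a factor at most $1+u$. Therefore
$\xi_j=x(t)$ satisfies
\begin{equation}\label{eq:root}
 \theta_j<\xi_j<\theta_{j+1},\qquad \abs{f(\xi_j)}=O(u\ell)\Phi(\xi_j).
\end{equation}
We let $\Lambda$ hold the computed values of the $\xi_j$, whose errors are $O(u)$.

\emph{A nearby problem.}
By interlacing, there are positive numbers $\tilde z_i$ such that
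\[
 \tilde f(x):=\prod_{j=1}^k\frac{\xi_j-x}{\theta_j-x}
 =1+\sum_{i=1}^k\frac{\tilde z_i^2}{\theta_i-x},\qquad
 \tilde z_i^2=(\xi_i-\theta_i)\prod_{j\ne i}\frac{\xi_j-\theta_i}{\theta_j-\theta_i}.
\]
Since $\tilde f(\xi_j)=0$, the matrix $\diag(\theta_i)+\tilde z\tilde z^T$ has
the eigenvalues $\xi_j$. Its orthogonal matrix of eigenvectors is
$U_{ij}=\alpha_j\tilde z_i/(\theta_i-\xi_j)$, where $\alpha_j>0$ normalizes
column $j$. The entry $U_{ij}$ is positive exactly when $i>j$. Hence
$\abs U=2\T(U^T)^T-U$, and
\begin{equation}\label{eq:absU}
 \norm{\,\abs U\,}\le2h+1 .
\end{equation}

Put $y_i=(\tilde z_i^2-z_i^2)/\tilde z_i$, so that
$\abs{\tilde z_i-z_i}\le\abs{y_i}$. The equation $\tilde f(\xi_j)=0$ gives
$(U^Ty)_j=-\alpha_jf(\xi_j)$ and $\alpha_j=-\sum_iU_{ij}\tilde z_i$. From the
second identity,
\[
 \alpha_j\Phi(\xi_j)=\alpha_j+\sum_i\abs{U_{ij}}(\tilde z_i-y_i)
 \le\sum_i\abs{U_{ij}}\big(2\tilde z_i+\abs{y_i}\big).
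\]
With \eqref{eq:root} and~\eqref{eq:absU}, we get
\[
 \norm y=\norm{U^Ty}\le O(u\ell^2)\big(2\norm{\tilde z}+\norm y\big)
 \le O(u\ell^2)\big(6+3\norm y\big).
\]
Thus $\norm{\tilde z-z}\le\norm y=O(u\ell^2)$, which proves the second assertion
of the lemma.

\emph{Eigenvectors.}
Multiplying the $k$ factors of $\tilde z_i^2$ directly would be too inaccurate.
Write instead $\tilde z_i^2=(\xi_i-\theta_i)P_i^+/P_i^-$, with
\[
 P_i^+=\prod_{j>i}\Big(1+\frac{\xi_j-\theta_j}{\theta_j-\theta_i}\Big),\qquad
 P_i^-=\prod_{j<i}\Big(1+\frac{\xi_j-\theta_j}{\theta_i-\xi_j}\Big).
\]
The fractions are positive and are computed with relative error $O(u)$. When the
products are not empty, interlacing and telescoping give
\[
 P_i^+\le\frac{\theta_{k+1}-\theta_i}{\theta_{i+1}-\theta_i}=O(1/\sigma),\qquad
 P_i^-\le\frac{\theta_i-\theta_1}{\theta_i-\xi_{i-1}}=O\big(1/(\sigma t_0)\big).
\]
So $0\le\ln P_i^\pm=O(\lb)$. We compute $P_i^\pm-1$ by combining the fractions
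along a binary tree with the operation $a\oplus b=a+b+ab$. The function
$a\mapsto\ln(1+a)$ turns $\oplus$ into addition. For $a,b\ge0$, the operation is
evaluated with relative error $O(u)$. By concavity, $\ln(1+\gamma a)$ lies between
$\ln(1+a)$ and $\gamma\ln(1+a)$ for every $\gamma>0$. Each level of the tree
therefore adds a relative error $O(u)$ to these non-negative logarithms. It
follows that $\ln P_i^\pm$ is perturbed by $O(u\ell\lb)$, and that $\tilde z_i$
is computed with relative error $O(u\ell\lb)$.

Now form the quotients $\tilde z_i/(\theta_i-\xi_j)$, and divide each column by
its computed norm. The result satisfies
$\abs{\widehat U-U}\le O(u\ell\lb)\abs U$, and \eqref{eq:absU} gives the first
assertion.
\end{proof}

\subsection{Symmetric eigendecomposition}

\begin{theorem}\label{thm:eig}
Let $A$ be symmetric with $\norm A\le1$, and assume $u\lb^6\le c$. With an
expected number $O(n^3+n^2\lb)$ of operations under SR, one can compute $V$ and a
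diagonal $\Lambda$ such that, with probability at least $1-\lambda$,
\[
 \norm{V^TV-I}=O(u\lb^4),\qquad \norm{A-V\Lambda V^T}=O(u\lb^6).
\]
For $0<\varepsilon<1$, both errors are at most $\varepsilon$ in a precision
$p=\log_2(1/\varepsilon)+6\log_2\log_2\frac{2n}{\varepsilon\lambda}+O(1)$.
\end{theorem}

\begin{proof}
Take $Q$ and $T$ from Theorem~\ref{thm:hess}. Then $\norm T\le2$, and the
subdiagonal entries $\beta_i$ of $T$ lie in $(0,2]$. With $v_i=e_i+e_{i+1}$, write
$T=T_0+\sum_{i<n}\beta_iv_iv_i^T$, where $T_0$ is diagonal. Let $T_l$ be obtained
by deleting the terms for which $2^l$ divides $i$. Then $T_h=T$ and
$\norm{T_l}\le6$, and $T_l$ is block diagonal along the dyadic intervals of level
$l$.

We compute block diagonal matrices $V_l$ and diagonal matrices $\Lambda_l$ such
that, for some block diagonal orthogonal $G_l$,
\[
 \norm{V_l-G_l}\le\eta_l,\qquad \norm{T_l-G_l\Lambda_lG_l^T}\le\rho_l .
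\]
Start with $V_0=G_0=I$ and the computed $T_0$, so that $\eta_0=0$ and
$\rho_0=O(u)$. Consider two blocks joined by $\beta_iv_iv_i^T$, and restrict all
matrices to their union. The vector $V_l^Tv_i$ consists of entries of $V_l$.
Multiplying it by $\sqrt{\beta_i}$ gives a computed vector
$z=\sqrt{\beta_i}\,G_l^Tv_i+O(\eta_l+u)$. Apply Lemma~\ref{lem:rankone} to
$\Lambda_l+zz^T$ to obtain $\Lambda_{l+1}$, and set
$V_{l+1}=\fl(V_l\widehat U)$ and $G_{l+1}=G_lU$. A block with no sibling is left
unchanged.

We have $V_l\widehat U-G_lU=(V_l-G_l)U+V_l(\widehat U-U)$. Use
Theorem~\ref{thm:main}(a) for each product, and take the maximum over the blocks:
\[
 \eta_{l+1}\le\eta_l+O(u\lb^3),\qquad
 \rho_{l+1}\le\rho_l+O(\eta_l+u\ell^2).
\]
Hence $\eta_l=O(u\lb^4)$ and $\rho_l=O(u\lb^5)$ for all $l\le h$. These bounds
also ensure, inductively, the hypotheses $\norm{\Lambda_l}\le7$ and
$\norm z\le5/2$ of Lemma~\ref{lem:rankone}. The error bounds follow for
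$V=\fl(QV_h)$ and $\Lambda=\Lambda_h$.

A merge of size $k$ costs $O(k^3+k^2\lb)$ operations, and these costs add up to
$O(n^3+n^2\lb)$. Finally, let $x=\log_2(2n/(\varepsilon\lambda))$ and
$p=\log_2(1/\varepsilon)+6\log_2x+C$. Then $\lb\le(7+C)x$, so
$u\lb^6\le2^{1-C}(7+C)^6\varepsilon$. It remains to take $C$ large.
\end{proof}

\subsection{Singular value decomposition}
We use Kato's inequality~\cite{kato}: for symmetric matrices $X\ne Y$,
\begin{equation}\label{eq:kato}
 \norm{(X^2)^{1/2}-(Y^2)^{1/2}}\le\frac2\pi\norm{X-Y}
 \Big(2+\ln\frac{\norm X+\norm Y}{\norm{X-Y}}\Big).
\end{equation}

\begin{theorem}\label{thm:svd}
Let $A$ be square with $\norm A\le1$, and assume $u\lb^8\le c$. With an expected
number $O(n^3+n^2\lb)$ of operations under SR, one can compute $U$, $V$ and a
non-negative diagonal $\Sigma$ such that, with probability at least $1-\lambda$,
\[
 \norm{U^TU-I}+\norm{V^TV-I}=O(u\lb^4),\qquad
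 \norm{A-U\Sigma V^T}=O(u\lb^8).
\]
\end{theorem}

\begin{proof}
Let $\eta=u\lb^7$, and let $A=G_0P$ be a polar decomposition, with $G_0$
orthogonal. A square matrix $X$ is within $\norm{X^TX-I}$ of an orthogonal
matrix; we use this for each computed factor.

Apply Theorem~\ref{thm:eig} to
$J=\left(\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right)$, with output
$V_J,\Lambda_J$. The lower right block of $(J^2)^{1/2}$ is $P$. Let $M$ be the
same block of the computed product $V_J\abs{\Lambda_J}V_J^T$. By~\eqref{eq:kato}
and Theorem~\ref{thm:main}, $M=P+O(\eta)$. Apply Theorem~\ref{thm:eig} again, to
$(M+M^T)/4$, and sort the eigenvalues. This gives $V=G_1+O(\eta)$ and
$P=G_1\Delta G_1^T+O(\eta)$, where $G_1$ is orthogonal and $\Delta$ is diagonal
and non-increasing. Negative entries of $\Delta$ are $O(\eta)$, so we may replace
them by zero.

Apply Theorem~\ref{thm:qr} to $\fl(\widehat AV)=G_0G_1\Delta+O(\eta)$, and call
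the factors $U$ and $R$. Then $A=URV^T+O(\eta)$, and $R=W\Delta+O(\eta)$ for an
orthogonal matrix $W$. Split the rows and columns after an index $k$. Since
$R_{21}=0$, we have $W_{21}\Delta_1=O(\eta)$. Moreover
$\norm{W_{12}}^2=1-\sigma_{\min}(W_{11})^2=\norm{W_{21}}^2$. Therefore
\[
 \norm{W_{12}\Delta_2}\le\Delta_{kk}\norm{W_{21}}\le\norm{W_{21}\Delta_1}=O(\eta),
\]
and $R_{12}=O(\eta)$ for every $k$. By Lemma~\ref{lem:trunc}, $\T(R)=O(h\eta)$. We
take for $\Sigma$ the diagonal of $R$.
\end{proof}

\section{Error bound analysis}\label{sec:compare}

Table~\ref{tab} lists the spectral-norm errors for $n\times n$ matrices of norm
one and a fixed $\lambda$. For round-to-nearest (RN), the first two entries are
proved below and concern the same programs, with pairwise summation. The entry
for the eigendecomposition is Shah's bound~\cite{shah}. It holds for every
algorithm, because RN maps two matrices at relative distance of order
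$\sqrt n\,u$ to the same stored input. That argument does not apply to SR.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & RN, worst case ($nu\le1$) & SR, any input\\ \hline
Matrix product & $\Omega(nu)$ & $O(u\log n)$, attained\\
Cholesky factorization & $\Omega(nu)$ & $O(u\log n)$\\
QR and Hessenberg forms & & $O(u\log^5n)$\\
Symmetric eigendecomposition & $\Omega(\sqrt n\,u)$ & $O(u\log^6(n/u))$\\
Singular value decomposition & & $O(u\log^8(n/u))$\\ \hline
\end{tabular}
\caption{Errors under RN and SR. No claim is made for the empty entries.}
\label{tab}
\end{table}

\subsection{Round-to-nearest}
Pairwise summation alone does not explain our bounds.

\begin{theorem}\label{thm:rn}
Let $p\ge7$, and let $n$ be a power of $4$ with $4\le n\le1/u$. There are
$B\in\F^{n\times n}$ and a positive definite $A\in\F^{2n\times2n}$ such that,
under RN with pairwise summation,
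\[
 \norm{\fl(B^TB)-B^TB}\ge\frac{nu}{72}\norm B^2,\qquad
 \norm{A-R^TR}\ge\frac{nu}{200}\norm A,
\]
where $R$ is the computed Cholesky factor of $A$.
\end{theorem}

\begin{proof}
Index rows and columns by binary strings, and let
$H_{ij}=(-1)^{\langle i,j\rangle}$ be the Sylvester--Hadamard matrix. Let
$M_{ij}=(1+H_{ij})/2$, so that $n/2\le\norm M\le n$. Put
$t=2^{-\lceil(p+1)/2\rceil}$ and $B=H+tM$. Then $u/8\le t^2\le u/4$ and
$\norm B\le\frac32\sqrt n$.

The entries of $B$ are $1+t$ and $-1$. The only inexact product is $(1+t)^2$,
which is rounded to $1+2t$. On a dyadic interval of level $l$, the map
$k\mapsto(\langle k,i\rangle,\langle k,j\rangle)$ is affine modulo $2$. So the
number of occurrences of each pair of signs is a multiple of $2^{l-2}$. Each
partial sum is thus $2^{l-2}$ times a multiple of $t$ of magnitude less than $8$.
As $\log_2(8/t)\le p$, all additions are exact. Hence
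\[
 \fl(B^TB)=B^TB-t^2M^TM,\qquad \norm{t^2M^TM}\ge un^2/32,
\]
which proves the first inequality. Now let
\[
 A=\begin{pmatrix}nI&\sqrt n\,B\\ \sqrt n\,B^T&\fl(B^TB)+nI\end{pmatrix},\qquad
 R=\begin{pmatrix}\sqrt n\,I&B\\0&\sqrt n\,I\end{pmatrix}.
\]
The last $n$ diagonal entries of $A$ equal $n(2+t)$ or $n(2+2t)$, so $A$ is
representable. Its Schur complement $nI-t^2M^TM$ is positive definite. In the
trailing block, each inner product of the Cholesky algorithm returns an entry of
$\fl(B^TB)$, and all other operations are exact. So the computed factor is $R$.
Finally $R^TR-A=\diag(0,t^2M^TM)$ and $\norm A\le\norm R^2\le25n/4$.
\end{proof}

When $n$ is close to $1/u$, RN thus commits a relative error of order one on
these matrices, while the error under SR is $O(u\log(1/u))$.

\subsection{Sharpness under stochastic rounding}
The factor $\log n$ of Corollary~\ref{cor:mm} cannot be lowered, not even to the
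factor $\sqrt{\log n}$ known for one pairwise sum~\cite{source,hi}.

\begin{theorem}
Let $n=2^h$ with $h^2u\le1/2$. There are $X,Y\in\F^{n\times n}$ such that, under
SR, $\norm{\fl(XY)-XY}\ge\frac18hu\norm X\norm Y$ with probability at least
$1-1/e$.
\end{theorem}

\begin{proof}
Let $G$ be the adjacency matrix of the hypercube $\{0,1\}^h$. Take
$X=I+2^{-\lceil p/2\rceil}G$ and $Y=I+2^{-\lfloor p/2\rfloor}G$. Both have norm
at most $1+h\sqrt u\le2$. The sum for the $i$th diagonal entry starts from $1$ at
leaf $i$ and receives $u/2$ at each of the $h$ levels. Each of these additions
commits an error $\pm u/2$, with equal probabilities. With probability $1/n$ all
the errors are positive, and their total is $hu/2$. The $n$ diagonal entries are
independent, so this happens for one of them with probability at least $1-1/e$.
\end{proof}

\section{Conclusion}

The logarithmic error growth found in~\cite{source} for pairwise variance
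computation extends to the main factorizations of dense linear algebra. In the
spectral norm, the benefit of SR is much larger than a square root: for the
matrix product and Cholesky factorization it takes the error from $nu$ to
$u\log n$. For the symmetric eigenproblem, it takes the number of bits lost to
the dimension from $\Theta(\log n)$ to $O(\log\log n)$.

The results have limits. They assume exactly unbiased rounding and an unbounded
exponent range, and those of Sections~\ref{sec:qr} and~\ref{sec:eig} use a known
bound on $\norm A$. The exponents in these two sections have not been optimized,
so the bounds there are of asymptotic interest, and we have run no numerical
experiments. We leave open the case of the Schur form of a non-symmetric matrix,
and the question whether polylogarithmic errors can be reached in subcubic time
without simulating a higher precision.

\end{document}
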